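\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZA}{Z_{0,\mathbb{A}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\tori}{\mathrm{tori}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

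\title{Connected descent for 0-cycles via a single adelic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balestrieri recently proved that, on a smooth, quasi-projective, geometrically integral variety over a number field, descent for 0-cycles under connected linear groups cuts out the Brauer--Manin set, and descent under tori cuts out the algebraic Brauer--Manin set. We give a simpler proof. It rests on one observation: modulo cycles pushed forward from the torsor itself, every adelic 0-cycle is the norm of a single adelic point.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, quasi-projective, geometrically integral variety over a number field $k$. For rational points, obstructions defined by torsors can often be described by Brauer classes. Descent under groups of multiplicative type is governed by the algebraic Brauer group $\Br_1 X$ (see \cite[Ch.~6]{Sko01}), and Harari \cite[Thm 2]{Har02} showed that descent under all connected linear groups gives $X(\A_k)^{\conn}=X(\A_k)^{\Br}$. For 0-cycles, descent sets were defined by Balestrieri and Berg \cite{BB22}, using twists of a torsor over all finite extensions of $k$. Zhang introduced an abelianised variant, for which he obtained the counterpart of Harari's result.

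\begin{theorem}[{\cite[Thm 4.7]{Zha25}}]
The abelianised connected descent set $\ZA(X)^{\conn}_{ab}$ is equal to $\ZA(X)^{\Br}$.
\end{theorem}

Zhang asked when, for projective $X$, the non-abelianised set is dense in the Brauer--Manin set \cite[Remark 5.8]{Zha25}. Density was proved in \cite{BGNSST26}, assuming that the Brauer--Manin set is open and that $\Br X$ modulo constants does not grow in suitable extensions of $k$. Balestrieri then obtained an equality, with no such assumptions.

\begin{theorem}[{\cite[Thm 1.3]{Bal26}}; Corollary \ref{cor:main} below]\label{thm:intro}
For every $d\in\Z$,
\[
\ZA^d(X)^{\conn}=\ZA^d(X)^{\Br}\qquad\text{and}\qquad \ZA^d(X)^{\tori}=\ZA^d(X)^{\Br_1}.
\]
\end{theorem}

The purpose of this paper is to give a simpler proof. As in \cite{Bal26}, which to our knowledge contains the only earlier proof, we treat one torsor at a time. The equality in the next statement is \cite[Thm 3.4]{Bal26}. The last assertion slightly sharpens what is obtained there, where two extensions and two twists are used.

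\begin{theorem}[Theorem \ref{thm:main}]
Let $f:Y\to X$ be a torsor under a connected linear algebraic $k$-group $G$, and let $\Delta_{Y/X}:\Pic G\to\Br X$ be the associated map. Then
\[
\ZA(X)^f=\ZA(X)^{\Delta_{Y/X}(\Pic G)}.
\]
Modulo $f_*\ZA(Y)$, each element of this group comes from one adelic point on one twist of $Y$ over one finite extension of $k$.
\end{theorem}

Both proofs follow Liang's principle \cite{Lia13} of reading effective local 0-cycles as points over a well-chosen extension of $k$. The problem is that a given cycle $z$ need not be effective, and that an exact equality does not allow us to move $z$ by rational equivalence. In \cite{Bal26}, the cycle is split into positive and negative parts at finitely many places, and both parts are padded by multiples of $\#\Pic G$ to keep them orthogonal to the relevant Brauer classes. Each part is then realised over its own field and lifted to its own twist, and the error at the other places is corrected at the end.

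We instead make $z$ effective at the bad places by adding a cycle \emph{that comes from $Y$}. Such a cycle lies on both sides of the desired equality, so there are no Brauer classes to keep track of. The outcome is Proposition \ref{prop:key}: every adelic 0-cycle, orthogonal or not, can be written as
\[
z=N_{L/k}(x)-f_*y,\qquad x\in X(\A_L),\quad y\in\ZA(Y),
\]
with $L$ linearly disjoint from any prescribed finite extension of $k$. This step uses neither the Brauer group nor the action of $G$, and it reduces the theorem to a question about the point $x$.

We also dispense with two tools used in \cite{Bal26}. The Kummer sequence replaces the flasque resolution of $G$ (Lemma \ref{lem:pic}), and Eisenstein's criterion replaces Hilbert's irreducibility theorem for 0-cycles (Lemma \ref{lem:field}). The substantial results that we quote are Kottwitz's exact sequence in Galois cohomology, the Lang--Weil estimates, and Gabber's theorem on Azumaya algebras. None of them concerns 0-cycles, and all three are also used in \cite{Bal26}, the first through \cite[Thm 3.5]{CDX19}. The easy inclusion in Theorem \ref{thm:main} and the deduction of Theorem \ref{thm:intro} follow \cite{Bal26}; we include them so that the proof is complete.

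\section{Preliminaries}

We keep $k$ and $X$ as above. A variety is a separated scheme of finite type over a field. We fix an algebraic closure $\kb$ and put $\Gamma_K=\Gal(\kb/K)$ for $k\subset K\subset\kb$.

Let $V$ be a $k$-variety, and choose a separated model $\mathcal V$ of finite type over a ring of $S$-integers of $k$. For $v\notin S$ and $E/k_v$ finite, a point of $V(E)$ is \emph{integral} if it lies in $\mathcal V(\cO_E)$. A 0-cycle on $V_{k_v}$ is \emph{integral} if each point $P$ of its support is integral as a $k_v(P)$-point. Changing the model affects these notions at finitely many $v$ only.

\begin{definition}
The set $\ZA^d(V)$ of \emph{adelic 0-cycles of degree $d$} consists of the families $(z_v)_v$, indexed by the places of $k$, in which $z_v$ is a 0-cycle of degree $d$ on $V_{k_v}$, integral for almost all $v$. These sets form a group $\ZA(V)=\bigsqcup_{d\in\Z}\ZA^d(V)$. We regard $V(\A_k)$ as a subset of $\ZA^1(V)$.
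\end{definition}

A morphism $g:V\to W$ induces a degree-preserving map $g_*:\ZA(V)\to\ZA(W)$, given on closed points by $g_*Q=[k_v(Q):k_v(g(Q))]\,g(Q)$. For $L/k$ finite, the \emph{norm} $N_{L/k}:\ZA(V_L)\to\ZA(V)$ sends $(z_w)_w$ to the family whose $v$-component is the sum, over $w\mid v$, of the pushforwards of $z_w$ along $V_{L_w}\to V_{k_v}$.

\subsection{Brauer--Manin sets}
Put $\Br V=H^2_{\text{\'et}}(V,\G_m)$ and $\Br_1V=\ker(\Br V\to\Br V_{\kb})$. For a local field $E$, let $\inv_E:\Br E\to\Q/\Z$ be the invariant map. Corestriction preserves invariants, so the Brauer--Manin pairing of $z=(\sum_P n_{v,P}P)_v\in\ZA(V)$ with $\alpha\in\Br V$ is
\[
\langle z,\alpha\rangle=\sum_v\sum_P n_{v,P}\,\inv_{k_v(P)}\alpha(P).
\]
Restriction multiplies invariants by the degree of the extension, which gives the projection formulae
\begin{equation}\label{eq:proj}
\langle g_*c,\alpha\rangle=\langle c,g^*\alpha\rangle,\qquad \langle N_{L/k}(c),\alpha\rangle=\langle c,\alpha_L\rangle.
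\end{equation}

\begin{definition}
For $B\subset\Br X$, we let $\ZA(X)^B$ be the subgroup of $\ZA(X)$ orthogonal to $B$. The choices $B=\Br X$ and $B=\Br_1X$ give $\ZA(X)^{\Br}$ and $\ZA(X)^{\Br_1}$.
\end{definition}

\subsection{Descent sets}
Let $f:Y\to X$ be a torsor under a linear algebraic $k$-group $G$. For $L/k$ finite and $\sigma\in H^1(L,G)$, the twist $f^\sigma:Y_L^\sigma\to X_L$ is a torsor under an inner form of $G_L$. For any field $E\supset L$ and any $P\in X(E)$, with fibre $Y_P$, we have (see \cite[\S2.2]{Sko01})
\begin{equation}\label{eq:twist}
P\in f^\sigma(Y^\sigma_L(E))\iff [Y_P]=\sigma_E\ \text{ in } H^1(E,G).
\end{equation}

\begin{definition}[{\cite[Def.~3.3]{BB22}, \cite[\S2.2]{Bal26}}]
The \emph{$f$-descent set} is the subgroup
\[
\ZA(X)^f=\sum_{L/k\text{ finite}}\ \sum_{\sigma\in H^1(L,G)}N_{L/k}\bigl(f^\sigma_*\ZA(Y_L^\sigma)\bigr)
\]
of $\ZA(X)$. Intersecting these subgroups over all torsors under all connected linear $k$-groups gives $\ZA(X)^{\conn}$. Intersecting over all torsors under all $k$-tori gives $\ZA(X)^{\tori}$.
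\end{definition}

For each of the groups defined in this section, a superscript $d$ indicates the subset of cycles of degree $d$.

\section{Torsors under connected linear groups}

Let $G$ be a connected linear algebraic group over $k$. Each $u\in\Pic G$ underlies a central extension of $G$ by $\G_m$, unique up to isomorphism \cite[Cor.~5.7]{CT08}. For a $k$-scheme $V$, this extension has a coboundary map $\partial_u:H^1(V,G)\to H^2_{\text{\'et}}(V,\G_m)$, which is functorial in $V$ and compatible with extension of the ground field (see \cite[\S2]{CTX09}). For a $G$-torsor $Y\to X$, one sets $\Delta_{Y/X}(u)=\partial_u[Y]\in\Br X$. Thus, for every field-valued point $P$ of $X$,
\begin{equation}\label{eq:eval}
\Delta_{Y/X}(u)(P)=\partial_u[Y_P].
\end{equation}
We use Kottwitz's exact sequence \cite[2.5, 2.6]{Kot86} in the form given in \cite[Thm 3.1]{CTX09}.

\begin{theorem}[Kottwitz]\label{thm:kottwitz}
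Let $H$ be a connected linear algebraic group over a number field $L$. For each place $w$ of $L$, let $\xi_w\in H^1(L_w,H)$, with $\xi_w$ trivial for almost all $w$. If $\sum_w\inv_{L_w}\partial_u(\xi_w)=0$ for all $u\in\Pic H$, then some $\sigma\in H^1(L,H)$ restricts to $\xi_w$ for every $w$.
\end{theorem}

We need three short lemmas. The first is standard.

\begin{lemma}\label{lem:lift}
Let $V\to W$ be a smooth morphism of varieties over a number field $K$, with geometrically integral (in particular non-empty) fibres. For almost all places $v$ and all finite extensions $E/K_v$, every integral point of $W(E)$ lifts to an integral point of $V(E)$.
\end{lemma}

\begin{proof}
Spread out to a smooth morphism $\mathcal V\to\mathcal W$ with geometrically integral fibres. By the Lang--Weil estimates in families \cite[Thm 7.7.1]{Poo17}, there is a $q_0$ such that $\mathcal V(\mathbb F_q)\to\mathcal W(\mathbb F_q)$ is onto for all $q\geq q_0$. If the residue field of $v$ has at least $q_0$ elements, then so does that of $E$, and $\mathcal V(\cO_E)\to\mathcal W(\cO_E)$ is onto by Hensel's lemma.
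\end{proof}

The second is the part of \cite[Lemma 3.2]{Bal26} that we need, with a different proof. More precise descriptions of $\Pic G$ by Galois modules are given in \cite[\S2.4]{Kot84} and \cite{BvH09}.

\begin{lemma}\label{lem:pic}
There is a finite Galois extension $F/k$ such that $\Pic G\to\Pic G_L$ is onto whenever $L/k$ is finite and linearly disjoint from $F$.
\end{lemma}

\begin{proof}
Recall that $U=\kb[G]^*/\kb^*$ is finitely generated and that $\Pic G_K$ is finite for $k\subset K\subset\kb$ \cite[Lemmes 6.5, 6.9]{San81}. Let $\mu=\varinjlim\mu_n$, and consider the discrete $\Gamma_k$-module $M=H^1_{\text{\'et}}(G_{\kb},\mu)$. The Kummer sequence gives
\[
0\to U\otimes\Q/\Z\to M\to\Pic G_{\kb}\to0.
\]
Choose $F$ so that $\Gamma_F$ fixes generators of $U$ and a lift of each element of $\Pic G_{\kb}$. Then $\Gamma_F$ acts trivially on $M$.

For $K/k$ finite, the Kummer map $H^1_{\text{\'et}}(G_K,\mu)\to\Pic G_K$ is onto because $\Pic G_K$ is torsion, and it kills $H^1(K,\mu)$ because $\Pic(\Spec K)=0$. As $G$ is geometrically connected and has a rational point, the Hochschild--Serre sequence identifies $H^1_{\text{\'et}}(G_K,\mu)/H^1(K,\mu)$ with $M^{\Gamma_K}$. We obtain surjections $M^{\Gamma_K}\to\Pic G_K$ compatible with restriction. If $L$ is linearly disjoint from $F$, then $\Gamma_k=\Gamma_L\Gamma_F$, so $M^{\Gamma_L}=M^{\Gamma_k}$ and the lemma follows.
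\end{proof}

The third is a classical approximation argument. An auxiliary place is also used to force irreducibility in \cite{Lia13}.

\begin{lemma}\label{lem:field}
Let $F/k$ be a finite extension, $S$ a finite set of places of $k$, and $n\geq1$. For $v\in S$, let $A_v$ be an \'etale $k_v$-algebra of degree $n$. There is a field extension $L/k$ of degree $n$, linearly disjoint from $F$, with $L\otimes_kk_v\cong A_v$ for all $v\in S$.
\end{lemma}

\begin{proof}
As $k_v$ is infinite, $A_v\cong k_v[t]/(p_v)$ with $p_v$ monic and separable. Pick a finite place $v_0\notin S$ unramified in $F$. By weak approximation, there is a monic $p\in k[t]$ of degree $n$ which is Eisenstein at $v_0$ and, for $v\in S$, so close to $p_v$ that $k_v[t]/(p)\cong A_v$ (Krasner's lemma, or continuity of the roots if $v$ is infinite). Then $p$ is still Eisenstein at the places of $F$ above $v_0$, so it is irreducible over $F$. Take $L=k[t]/(p)$.
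\end{proof}

The next proposition is the main step. It applies in particular to torsors under connected linear groups.

\begin{proposition}\label{prop:key}
Let $f:Y\to X$ be a smooth morphism of varieties with geometrically integral fibres, and let $F/k$ be a finite extension. For every $z\in\ZA(X)$, there are a finite extension $L/k$ linearly disjoint from $F$, a point $x\in X(\A_L)$ and a cycle $y\in\ZA(Y)$ such that
\begin{equation}\label{eq:key}
z+f_*y=N_{L/k}(x).
\end{equation}
\end{proposition}

\begin{proof}
Let $d=\deg z$. Apply Lemma \ref{lem:lift} to $X\to\Spec k$ and to $f$. It gives a finite set of places $S$, containing the infinite ones, such that for each $v\notin S$ there are an integral point $b_v\in Y(k_v)$ and an integral 0-cycle $\tilde z_v$ on $Y_{k_v}$ with $f_*\tilde z_v=z_v$. (To get $\tilde z_v$, lift each point in the support of $z_v$ over its own residue field.)

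Let $v\in S$. Since $f$ is surjective, each closed point of $X_{k_v}$ has a positive multiple of the form $f_*Q$, with $Q$ a closed point of $Y_{k_v}$. Hence there is a non-zero effective 0-cycle $y_v$ on $Y_{k_v}$ such that $z_v+f_*y_v$ is non-zero and effective. Any positive multiple of $y_v$ has the same property, so we may assume that the $y_v$, for $v\in S$, have a common degree $m$. Put $n=d+m\geq1$ and write
\[
z_v+f_*y_v=P_{v,1}+\dots+P_{v,r_v}
\]
as a sum of closed points, with repetitions allowed. Apply Lemma \ref{lem:field} to the algebras $A_v=\prod_ik_v(P_{v,i})$, which have degree $n$, and let $L$ be the resulting field. The isomorphism $\prod_{w\mid v}L_w\cong A_v$ matches the places $w\mid v$ with the indices $i$, and turns each $P_{v,i}$ into a point $x_w\in X(L_w)$ whose pushforward to $X_{k_v}$ is $P_{v,i}$. So \eqref{eq:key} holds at $v$.

For $v\notin S$, put $y_v=nb_v-\tilde z_v$, and $x_w=f(b_v)$ for all $w\mid v$. Both sides of \eqref{eq:key} are then equal to $nf(b_v)$ at $v$. These $y_v$ and $x_w$ are integral, and $\deg y_v=n-d=m$. Thus $y=(y_v)_v\in\ZA^m(Y)$ and $x=(x_w)_w\in X(\A_L)$.
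\end{proof}

\begin{theorem}\label{thm:main}
Let $f:Y\to X$ be a torsor under a connected linear algebraic $k$-group $G$. Then
\[
\ZA(X)^f=\ZA(X)^{\Delta_{Y/X}(\Pic G)}.
\]
Every element of this group has the form $N_{L/k}(f^\sigma(y'))-f_*y$, with $L/k$ finite, $\sigma\in H^1(L,G)$, $y'\in Y^\sigma_L(\A_L)$ and $y\in\ZA(Y)$.
\end{theorem}

\begin{proof}
($\subset$) Let $L/k$ be finite, $\sigma\in H^1(L,G)$ and $c\in\ZA^e(Y^\sigma_L)$. Let $u\in\Pic G$, and put $\alpha=\Delta_{Y/X}(u)$ and $\beta=\partial_u(\sigma)\in\Br L$. By \eqref{eq:twist} and \eqref{eq:eval}, for every field $E\supset L$ the class $(f^\sigma)^*\alpha_L$ takes the constant value $\beta_E$ on $Y^\sigma_L(E)$. By \eqref{eq:proj} and the reciprocity law for $\Br L$,
\[
\langle N_{L/k}(f^\sigma_*c),\alpha\rangle=\langle c,(f^\sigma)^*\alpha_L\rangle=e\sum_w\inv_{L_w}\beta=0.
\]

($\supset$) Let $z$ be orthogonal to $\Delta_{Y/X}(\Pic G)$. Take $F$ as in Lemma \ref{lem:pic}, and write $z+f_*y=N_{L/k}(x)$ as in Proposition \ref{prop:key}. The cycle $f_*y$ lies in $\ZA(X)^f$, so it is orthogonal to $\Delta_{Y/X}(\Pic G)$ by the first inclusion. Hence, for all $u\in\Pic G$, \eqref{eq:eval} and \eqref{eq:proj} give
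\[
\sum_w\inv_{L_w}\partial_{u_L}[Y_{x_w}]=\langle N_{L/k}(x),\Delta_{Y/X}(u)\rangle=0.
\]
The classes $u_L$ exhaust $\Pic G_L$ by Lemma \ref{lem:pic}, and $[Y_{x_w}]$ is trivial for almost all $w$ by Lemma \ref{lem:lift}. Theorem \ref{thm:kottwitz} therefore gives $\sigma\in H^1(L,G)$ restricting to $[Y_{x_w}]$ for every $w$. By \eqref{eq:twist}, each $x_w$ lifts to a point $y'_w\in Y^\sigma_L(L_w)$. By Lemma \ref{lem:lift} applied to $f^\sigma$, almost all of these lifts can be chosen integral. Then $y'=(y'_w)_w\in Y_L^\sigma(\A_L)$, and
\[
z=N_{L/k}(f^\sigma(y'))-f_*y\in\ZA(X)^f.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
For every $d\in\Z$, we have $\ZA^d(X)^{\conn}=\ZA^d(X)^{\Br}$ and $\ZA^d(X)^{\tori}=\ZA^d(X)^{\Br_1}$.
\end{corollary}

\begin{proof}
In view of Theorem \ref{thm:main}, we only have to check that the classes $\Delta_{Y/X}(u)$ make up all of $\Br X$ as $G$ runs through the connected linear groups, and exactly $\Br_1X$ as $G$ runs through the tori.

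Since $X$ is smooth and quasi-projective, every $\alpha\in\Br X$ is the class of an Azumaya algebra, by Gabber's theorem \cite[Thm 3.3.2]{CTS21}. In other words, for some $n$ it is the coboundary of a $\mathrm{PGL}_n$-torsor for the extension $1\to\G_m\to\mathrm{GL}_n\to\mathrm{PGL}_n\to1$. This settles the first case.

If $G$ is a torus, then $\Pic G_{\kb}=0$, so every $\Delta_{Y/X}(u)$ vanishes on $X_{\kb}$. Conversely, any $\alpha\in\Br_1X$ vanishes on $X_K$ for some finite extension $K/k$. Let $T$ be the torus $(R_{K/k}\G_m)/\G_m$, where $R_{K/k}$ denotes Weil restriction, and let $u\in\Pic T$ be the class of the extension $1\to\G_m\to R_{K/k}\G_m\to T\to1$. By Shapiro's lemma, its cohomology sequence reads
\[
H^1(X,T)\xrightarrow{\ \partial_u\ }\Br X\longrightarrow\Br X_K.
\]
So $\alpha=\Delta_{Y/X}(u)$ for some $T$-torsor $Y\to X$.
\end{proof}

\begin{remark}
In \cite{Bal26}, the equality of Theorem \ref{thm:main} is also applied to identify $\ZA(X)^f$ with Zhang's abelianised set (Corollary 3.5 there) and to reformulate Conjecture (E) (Theorem 4.1 there). Those deductions are independent of how the equality is proved, and we do not repeat them.
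\end{remark}

\begin{thebibliography}{BGNSST26}

\bibitem[Bal26]{Bal26} F. Balestrieri, \emph{Connected descent and Brauer-Manin set for 0-cycles}, arXiv:2611.30562.

\bibitem[BB22]{BB22} F. Balestrieri and J. Berg, \emph{Descent and \'etale-Brauer obstructions for 0-cycles}, arXiv:2202.08120.

\bibitem[BGNSST26]{BGNSST26} F. Balestrieri, A. Greven, R. Newton, S. Sankar, K. Santicola and M. Trip, \emph{Refined obstructions to local-global principles for 0-cycles}, arXiv:2605.08972.

\bibitem[BvH09]{BvH09} M. Borovoi and J. van Hamel, \emph{Extended Picard complexes and linear algebraic groups}, J. reine angew. Math. \textbf{627} (2009), 53--82.

\bibitem[CDX19]{CDX19} Y. Cao, C. Demarche and F. Xu, \emph{Comparing descent obstruction and Brauer-Manin obstruction for open varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8625--8650.

\bibitem[CT08]{CT08} J.-L. Colliot-Th\'el\`ene, \emph{R\'esolutions flasques des groupes lin\'eaires connexes}, J. reine angew. Math. \textbf{618} (2008), 77--133.

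\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3) \textbf{71}, Springer, 2021.

\bibitem[CTX09]{CTX09} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[Har02]{Har02} D. Harari, \emph{Groupes alg\'ebriques et points rationnels}, Math. Ann. \textbf{322} (2002), 811--826.

\bibitem[Kot84]{Kot84} R. E. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. \textbf{51} (1984), 611--650.

\bibitem[Kot86]{Kot86} R. E. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem[Lia13]{Lia13} Y. Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 35--56.

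\bibitem[Poo17]{Poo17} B. Poonen, \emph{Rational points on varieties}, Grad. Stud. Math. \textbf{186}, Amer. Math. Soc., 2017.

\bibitem[San81]{San81} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. \textbf{327} (1981), 12--80.

\bibitem[Sko01]{Sko01} A. N. Skorobogatov, \emph{Torsors and rational points}, Cambridge Tracts in Math. \textbf{144}, Cambridge Univ. Press, 2001.

\bibitem[Zha25]{Zha25} H. Zhang, \emph{Abelianized descent obstruction for 0-cycles}, arXiv:2506.22980.

\end{thebibliography}

\end{document}
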